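\documentclass[aps,prl,onecolumn,amsfonts,amssymb,amsmath]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Existence, selection and collisions of envelope quasi-solitons in systems with cross-diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Envelope quasi-solitons of two-component reaction-cross-diffusion systems have so far been known from simulations. We prove that they exist for an open class of weakly nonlinear polynomial kinetics. They are exact, exponentially stable solutions, periodic in a co-moving frame, with amplitude and speed fixed by explicit selection conditions. We also prove that they pass through each other and reflect from a no-flux boundary, recovering completely afterwards. One medium can carry any finite number of species of such waves, with speeds arbitrarily close to prescribed values, so that they survive overtaking as well as head-on collisions.
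\end{abstract}
\maketitle

\section{Introduction}

Solitary waves in media far from equilibrium usually have an amplitude and a speed set by the medium, and usually do not survive collisions; see~\cite{CH} for a review. Cross-diffusion can remove the second property while keeping the first, which gives \emph{quasi-solitons}~\cite{QS}. Biktashev and Tsyganov~\cite{BT11} found numerically that the system
\begin{equation}
 u_t=f(u,v)+v_{xx},\qquad v_t=g(u,v)-u_{xx}, \label{RXD}
\end{equation}
with FitzHugh-Nagumo (FHN) or Lengyel-Epstein (LE) kinetics, also has \emph{envelope quasi-solitons} (EQS). These are groups of wavelets whose phase and group velocities differ, as in the solitons of the Nonlinear Schr\"odinger Equation (NLS). Later simulations mapped their parametric domains~\cite{TB14} and found them in three-component systems with self-diffusion~\cite{BT16}. To our knowledge, their existence, stability and recovery after collisions have not been proved for any kinetics, and the selection of their speed has not been explained. Averaging over the wavelets was suggested in~\cite{TB14} as a possible route to a theory. Here we follow that route and prove all these properties, for all times. The kinetics we cover are weakly nonlinear, and do not include the particular FHN and LE models of~\cite{BT11}.

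We take
\begin{equation}
 f=-\kappa v+hF(u,v),\qquad g=\eps u+hG(u,v), \label{kin}
\end{equation}
where $\kappa>\eps>0$ are fixed and $h>0$ is small. The real polynomials $F$ and $G$ vanish at the origin and have linear parts $-a_1u$ and $-a_2v$, with $a=(a_1+a_2)/2>0$. Put
\[
 \omega(k)=\sqrt{(\kappa+k^2)(\eps+k^2)},\qquad
 s(k)=\Big(\frac{\kappa+k^2}{\eps+k^2}\Big)^{1/4},\qquad d(k)=\tfrac12\omega''(k).
\]
Since $\omega^3\omega''=2k^6+3(\kappa+\eps)k^4+6\kappa\eps k^2+\kappa\eps(\kappa+\eps)$, the function $d$ lies between two positive constants. Let $\eta=\sqrt h$, $X=\eta x$, $T=ht$ and $D=-i\partial_X$. With $s=s(\eta D)$, the field $w=s^{-1}u-isv$ satisfies exactly
\begin{equation}
 w_T=-ih^{-1}\omega(\eta D)w+N(w),\qquad N(w)=s^{-1}F(u,v)-isG(u,v), \label{w}
\end{equation}
where $u=s\re w$ and $v=-s^{-1}\im w$.

Distances are measured in the Wiener algebra $\cA$: if $w=\int\hat w(q)e^{iqX}dq$, then $\|w\|=\int|\hat w|\,dq$. This norm is submultiplicative, dominates the maximum norm, and is additive over disjoint frequency bands. It is unchanged by translations, dilations and multiplication by $e^{iqX}$, and $\|w\|$ is equivalent to $\|u\|+\|v\|$ uniformly in $h$. Solutions are continuous $\cA$-valued solutions of Duhamel's formula. They vanish at infinity, and are classical if the data have two derivatives in $\cA$.

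Consider $w=A(Y)e^{i\theta}$, where $Y=X-\xi$ and $\theta_X=k/\eta$. A Fourier multiplier $m(\eta D)$ acts on the coefficient of $e^{ij\theta}$ as $m(jk+\eta D)$. Hence the coefficient of $e^{i\theta}$ in $N(w)$ has an expansion
\[
 \Gamma(k,|A|^2)A+\eta\,\Gamma_1(k,A)+O(\eta^2),
\]
in which $\Gamma(k,0)=-a$ and each term of $\Gamma_1$ contains exactly one $Y$-derivative. The averaged equation is
\begin{equation}
 A_T=id(k)A_{YY}+\Gamma(k,|A|^2)A. \label{av}
\end{equation}
It is Galilean invariant, so it cannot select the speed; this will be done by the next order. We call a wavenumber $k_*\ne0$ \emph{admissible} if the following three conditions hold.
\begin{itemize}
\item[(A1)] $jk_*^2\ne\sqrt{\kappa\eps}$ for $j=1,2,\dots$. This means that the phase and group velocities differ and no harmonic is resonant, because
\begin{equation}
 k\omega'-\omega=\frac{k^4-\kappa\eps}{\omega},\qquad
 \omega(jk)^2-j^2\omega(k)^2=(j^2-1)(j^2k^4-\kappa\eps). \label{res}
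\end{equation}
\item[(A2)] At $k=k_*$, equation \eqref{av} has a solution $e^{i\Omega T}Q(Y)$, with $Q\ne0$ even and exponentially decaying. Let $\cL$ be the real linearization at $Q$ of $\cF(A)=idA''+\Gamma A-i\Omega A$. By symmetry,
\[
 \cL(iQ)=\cL Q'=0,\qquad \cL(iYQ)=-2dQ'.
\]
We require that these three functions span the generalized kernel, and that $\cL$ has no other eigenvalue with $\re\lambda\ge0$.
\item[(A3)] $\mu(k_*)=0$ and $\mu'(k_*)<0$, where $\mu(k)$ is the real number for which
\begin{equation}
 \mu\,iYQ-\cL A_1=\tfrac13d'(k)Q'''+\Gamma_1(k,Q) \label{mu}
\end{equation}
has an odd, rapidly decaying solution $A_1$.
\end{itemize}
To see that $\mu$ is well defined, note that for $\re\lambda>-a$ the ordinary differential operator $\cL-\lambda$ is hyperbolic at $Y=\pm\infty$. It is therefore Fredholm of index zero, and its generalized eigenfunctions and those of its adjoint decay exponentially. By (A2), the range of $\cL$ in the Schwartz space has the complement $\mathrm{span}\{iQ,iYQ\}$. On even functions zero is a simple eigenvalue, so $Q$ and $\Omega$ continue smoothly to nearby $k$. The right-hand side of \eqref{mu} is odd, so $\mu(k)$ is unique and smooth.

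If $k_*$ is admissible then so is $-k_*$, by reflection. An admissible wavenumber also persists under small changes of $\kappa$, $\eps$ and the coefficients of $F$ and $G$: the kernel in (A2) is forced by symmetry, the remaining spectrum stays away from the imaginary axis (see the proof of Lemma~\ref{lin}), and the zero of $\mu$ is simple.

\begin{theorem}\label{main}
Let $k_1,\dots,k_n$ be distinct admissible wavenumbers, with envelopes $Q_1,\dots,Q_n$. There are $h_0,r_0,b_0,C>0$ such that the following holds for $0<h<h_0$.

(a) For each $j$, system (\ref{RXD},\ref{kin}) has a solution which is periodic, but not constant, in a frame moving with a velocity $c_j$. Uniformly in $x$ and $t$,
\begin{equation}
 \frac{u}{s(k_j)}-is(k_j)v=Q_j\big(\sqrt h\,(x-c_jt)\big)\,e^{i(\tilde k_jx-\tilde\omega_jt)}+O(\sqrt h), \label{shape}
\end{equation}
where $(\tilde k_j,\tilde\omega_j,c_j)=(k_j,\omega(k_j),\omega'(k_j))+O(\sqrt h)$. In particular $c_j\ne\tilde\omega_j/\tilde k_j$.

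(b) Let $\cE_j$ be the set of all translates of the profiles of this solution. A solution starting within $r_0$ of $\cE_j$ is global, and its distance from $\cE_j$ is $O(e^{-b_0h^2t})$.

(c) A solution starting within $r\le r_0$ of $\cE_1+\dots+\cE_n$, with any positions and phases of the $n$ waves, is global and stays within $C(r+\sqrt h)$ of this set. Its distance from the set tends to zero as $t\to\infty$, and the position $x_j(t)$ of the $j$th wave satisfies $x_j(t)/t\to c_j$.

(d) Let $k_2=-k_1>0$, and consider $x\ge0$ with Neumann conditions at $x=0$. If the even extension of the data is within $r_0$ of $\cE_1+\cE_2$, then the solution approaches the outgoing family $\cE_2$ uniformly on $x\ge0$, with position $c_2t+o(t)$.
\end{theorem}

Part (c) says that the waves penetrate each other and then recover exactly. Part (d) applies to an incoming wave placed far from the boundary, with its tails smoothly cut off, and so describes reflection. The next theorem verifies the hypotheses for explicit kinetics whose linear part is of the FHN form. Let $C_{lm}$ denote the mean value of $\cos^{2l+2}\theta\,\sin^{2m}\theta$.

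\begin{theorem}\label{ex}
Let $0<k_1<\dots<k_n$ satisfy (A1). Let $Z(\zeta)=\sum_{m=0}^MZ_m\zeta^m$ be a real polynomial with $Z=Z'=0$ and $Z''>0$ at each point $\zeta_j=s(k_j)^{-4}$, and take
\begin{equation}
 F=\delta\Big[-2u+\frac{40}3u^3-14u^5+\sum_{m=0}^M\frac{Z_m}{C_{M-m,m}}\,u^{2(M-m)+1}v^{2m}\Big],\qquad G=-u^3. \label{FG}
\end{equation}
For all small $\delta>0$ there are admissible wavenumbers $\pm k_j+O(\delta)$, $j=1,\dots,n$, with
\[
 Q=s^{-1}\sech(KY)+O(\delta),\qquad K^2=\frac{3s^2}{8\omega''},
\]
where $s$ and $\omega''$ are evaluated at $k_j$. If moreover $Z(\eps/\kappa)\le-4^M$, then for small $h$ the resting state of the local kinetics $\dot u=f$, $\dot v=g$ attracts any bounded set fixed in advance.
\end{theorem}

All the conditions are met by $Z=C_0(\zeta-\zeta_0)\prod_j(\zeta-\zeta_j)^2$, with $\eps/\kappa<\zeta_0<\zeta_1$ and $C_0$ large. Since $\omega'$ maps $\mathbb R$ bijectively onto itself, any finite set of speeds can be approximated in one medium. For a simple example without the last condition, take $Z=5(\zeta-\frac14)^2$, that is,
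\[
 F=\delta\big(-2u+\tfrac{40}3u^3-13u^5-40u^3v^2+80uv^4\big),
\]
with the values $\kappa=10$, $\eps=0.01$ used in~\cite{BT11}. In the limit $h\to0$ followed by $\delta\to0$, the EQS has $k^2=(\kappa-4\eps)/3=3.32$ and amplitudes $1$ in $u$ and $1/2$ in $v$. Its group velocity is $5k/2\approx4.56$ and its phase velocity is $6.66/k\approx3.66$.

The proof of Theorem~\ref{main} uses two lemmas. The first gives accurate approximate solutions, and shows that $\mu$ is the rate of drift of the carrier wavenumber.

\begin{lemma}\label{app}
Near an admissible wavenumber there are $W(\theta,Y;k)=Qe^{i\theta}+O(\eta)$ and real $\Omega_\eta=\Omega+O(\eta)$, $\mu_\eta=\mu+O(\eta)$, all polynomial in $\eta$ and smooth in $k$, with the following properties. The function $W$ has finitely many harmonics in $\theta$, with Schwartz coefficients. If $Y=X-\xi$, $\theta=kY/\eta+\vartheta$ and
\begin{equation}
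 k_T=h\mu_\eta(k),\qquad \xi_T=\frac{\omega'(k)}\eta,\qquad
 \vartheta_T=\frac{k\omega'(k)-\omega(k)}h+\Omega_\eta(k), \label{ode}
\end{equation}
then $w=W$ satisfies \eqref{w} with a residual of norm $O(\eta^{12})$.
\end{lemma}

\begin{proof}
Let $W_j$ and $N_j$ be the coefficients of $e^{ij\theta}$ in $W$ and $N(W)$. Equation \eqref{w} becomes
\[
 \frac ih\big[\omega(jk+\eta D)-j\omega(k)-\eta\omega'(k)D\big]W_j
 +ij(\Omega_\eta+\eta\mu_\eta Y)W_j+h\mu_\eta\partial_kW_j=N_j .
\]
Expand in $\eta$, marking the coefficient of $\eta^m$ by a superscript $(m)$. For $j\ne1$, multiply by $h$. Then $W_j^{(m)}$ equals an expression in lower-order coefficients divided by $\omega(jk)-j\omega(k)$, which is nonzero by \eqref{res}. In particular $W_j=O(\eta^2)$. For $j=1$, order zero is $\cF(Q)=0$ and order one is \eqref{mu}. Order $m$ reads
\[
 \Omega^{(m)}iQ+\mu^{(m-1)}iYQ-\cL W_1^{(m)}=\text{a known Schwartz function},
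\]
and is solvable by (A2). Only finitely many harmonics arise at each order. We stop at $m=13$. The Taylor remainders are of the required size on Schwartz functions, because $s^{\pm1}$, $\omega''$ and all their derivatives are bounded.
\end{proof}

By (A3), $\mu_\eta$ has a simple zero $\tilde k=k_*+O(\eta)$. Put $k=\tilde k+\eta p$ and $\varphi=\vartheta-\tilde k\xi/\eta$, so that $\theta=\tilde kX/\eta+pY+\varphi$. For $|p|\le1$, the derivatives of $W$ with respect to $(\varphi,\xi,p)$ are bounded in $\cA$ uniformly in $\eta$. Equations \eqref{ode} become
\begin{equation}
 p_T=\eta\mu_\eta(k),\qquad \xi_T=\frac{\omega'(k)}\eta,\qquad
 \varphi_T=\frac{\eta p\,\omega'(k)-\omega(k)}h+\Omega_\eta(k). \label{odep}
\end{equation}
The right-hand sides depend only on $p$, and their $p$-derivatives are uniformly bounded too.

For $n$ waves, collect the parameters as $\alpha=(\varphi_j,\xi_j)_{j\le n}$, $p=(p_j)_{j\le n}$ and $\sigma=(\alpha,p)$. Let $w_\sigma$ be the sum of the $n$ approximate solutions. Let $\Phi$ and $\sigma\mapsto\sigma^+$ be the maps of \eqref{w} and \eqref{odep} over a time $T=\tau$, to be fixed later. The linear part of \eqref{w} generates isometries $U(T)$ of $\cA$, and $N$ is a polynomial map with bounds independent of $\eta$. Products of different waves have norm $O((1+|\xi_i-\xi_j|)^{-2})$. So Gronwall's inequality gives
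\begin{equation}
 \|\Phi(w_\sigma)-w_{\sigma^+}\|\le C_\tau e(\sigma),\qquad
 e(\sigma)=\eta^{12}+\sum_{i\ne j}\int_0^\tau\frac{dT}{(1+|\xi_i(T)-\xi_j(T)|)^2}, \label{err}
\end{equation}
and likewise at intermediate times. Here $e=O(\eta)$, because the relative velocities are of order $1/\eta$. Also, $\Phi$ has bounded first and second derivatives in a ball about $w_\sigma$, with bounds and radius depending on $\tau$ but not on $\eta$ or $\sigma$.

The second lemma controls perturbations of all wavelengths. Let $\pi_j:\cA\to\mathbb R^3$ give the coordinates of the spectral projection onto the generalized kernel of $\cL_j$. Define
\[
 I_jA=A(X-\xi_j)\,e^{i(\tilde k_jX/\eta+\varphi_j)},\qquad \Pi_\alpha z=(\pi_jI_j^{-1}z)_{j\le n}.
\]

\begin{lemma}\label{lin}
There are $C,\nu>0$ such that for each fixed $\tau$, uniformly in $\alpha$ as $\eta\to0$,
\[
 \|\Phi'(w_{(\alpha,0)})z\|\le\big(Ce^{-\nu\tau}+o(1)\big)\|z\|\qquad\text{whenever }\Pi_\alpha z=0 .
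\]
\end{lemma}

\begin{proof}
We use the usual comparison argument of averaging. Let $B(T)$ and $\tilde B(T)$ be uniformly bounded operators with propagators $E$ and $\tilde E$, and put $J(T)=\int_0^T(B-\tilde B)$. Integration by parts gives
\[
 E-\tilde E=JE+\int_0^T\big[\tilde B(E-\tilde E)-JBE\big].
\]
Hence $\|E-\tilde E\|\le C_\tau\sup\|J\|$, and we may discard any term whose time integrals are $o(1)$ in operator norm.

In the linearization of \eqref{w}, substitute $z=e^{-aT}U(T)\tilde z$, so that $\tilde z_T=B(T)\tilde z$. The linear part of $N(z)$ is $-az-\frac12(a_1-a_2)\bar z$. Its second term acquires the multiplier $e^{2iT\omega/h}$, whose integral is $O(h)$, and is discarded. By \eqref{err} we may replace the underlying solution by $\sum_jQ_je^{i\theta_j}$ and discard products of different waves. What remains of $N'(w)z+az$ is a finite sum of terms
\[
 m_1(\eta D)\big[V(X-\xi_j(T))\,e^{il\theta_j}\,m_2(\eta D)z^\pm\big],
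\]
where $z^+=z$, $z^-=\bar z$, $l$ is an integer, $m_1,m_2\in\{s,s^{-1}\}$, and $V$ is a Schwartz function.

Consider one such term and write $k=\tilde k_j$. It transfers the frequency $(1-l)k/\eta+q$ of $z^\pm$ to the frequency $k/\eta+q+r$, with amplitude at most $C|\hat V(r)|$. In $B(T)$ it carries the factor $e^{iT\Psi}$, where
\[
 \Psi=h^{-1}\big[\omega(k+\eta q+\eta r)\mp\omega((1-l)k+\eta q)-l\omega(k)-\eta r\omega'(k)\big]+l\Omega .
\]
The norm of its time integral is therefore at most
\begin{equation}
 C\sup_q\int|\hat V(r)|\min(\tau,2/|\Psi|)\,dr. \label{ker}
\end{equation}
Put $R=\eta^{-1/4}$. The region $|r|>R/2$ contributes $O(1/R)$ to \eqref{ker}. Uniform convexity of $\omega$ gives $|\partial_r\Psi|\ge|q+r|\inf\omega''$, so the region $|q|>R$, $|r|\le R/2$ contributes $O(R^{-1}\ln R)$. In the remaining region,
\[
 h\Psi=(1-l)\omega(k)\mp\omega((1-l)k)+O(\eta R).
\]
By (A1) this stays away from zero, and the term is discarded, except in two cases:
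\[
 (l,\pm)=(0,+):\ \ \Psi\simeq d\,[(q+r)^2-q^2];\qquad
 (l,\pm)=(2,-):\ \ \Psi\simeq d\,[(q+r)^2+q^2]+2\Omega .
\]
The errors in these phases are $O(\eta R^3)=o(1)$, and $m_1,m_2$ may be frozen at $k$.

The surviving amplitudes and phases are exactly those of the operator $B_j(T)$ which results from substituting $A=e^{-aT}e^{-iT(dD^2+\Omega)}\tilde A$ in $A_T=\cL_jA$. Let $\chi$ be the sharp frequency cutoff to $|D|\le2R$. We have shown that $B$ may be replaced by $\sum_jI_j\chi B_j\chi I_j^{-1}$. The same estimate \eqref{ker} shows that the propagators of $\chi B_j\chi$ and $B_j$ differ by $o(1)$. The ranges of the $I_j\chi$ are disjoint frequency bands, so
\begin{equation}
 \|\Phi'(w_{(\alpha,0)})z\|\le\sum_j\|e^{\tau\cL_j}\chi I_j^{-1}z\|+\big(e^{-a\tau}+o(1)\big)\|z\|. \label{split}
\end{equation}

Finally, $\chi B_j\chi$ is compact, since its Fourier kernel is continuous on a bounded square. Letting $R\to\infty$, we see that $e^{T\cL_j}$ is a compact perturbation of an operator of norm $e^{-aT}$. The generator of such a quasi-compact semigroup has only finitely many spectral points in $\re\lambda\ge0$. These are eigenvalues of finite multiplicity, and the semigroup decays exponentially on the complementary spectral subspace~\cite[Sec.~V.3]{EN}. By (A2), that subspace is $\ker\pi_j$. Since $\pi_j$ is given by Schwartz functions, $\Pi_\alpha z=0$ implies $\pi_j\chi I_j^{-1}z=o(1)\|z\|$. The lemma now follows from \eqref{split}.
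\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that solutions are drawn into a thin tube about the approximate ones. At $p=0$, the derivatives of $w_\sigma$ in $(\varphi_j,\xi_j,p_j)$ are $I_j(iQ_j,-Q_j',iYQ_j)+O(\eta)$. Thus $\Pi_\alpha\partial_\sigma w_\sigma$ tends to a diagonal matrix with entries $\pm1$. By the implicit function theorem, each $w$ in a fixed neighbourhood of $\{w_{(\alpha,0)}\}$ can be written as
\[
 w=w_\sigma+z,\qquad\Pi_\alpha z=0,
\]
with $p$ and $z$ small. This is unique, with phases taken modulo $2\pi$, because the different waves are concentrated in different frequency bands. The coordinates have first and second derivatives bounded independently of $\eta$ and $\tau$.

Write $y=(p,z)$ and $|y|=\sum|p_j|+\|z\|$. Let $P_\alpha$ project onto $\ker\Pi_\alpha$ along the range of $\partial_\sigma w_{(\alpha,0)}$. For any small $z\in\cA$, let $(\alpha',y')$ be the coordinates of $\Phi(w_\sigma+P_\alpha z)$. By Lemma~\ref{lin} and \eqref{err},
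\[
 |\alpha'-\alpha^+|+|y'-(p^+,0)|\le\big[Ce^{-\nu\tau}+C_\tau|y|+o(1)\big]\|z\|+C_\tau e(\sigma).
\]
Choose $\tau$ large, then $r_1$ small, then $\eta$ small, so that the bracket is at most $1/2$ for $|y|\le r_1$. From now on constants may depend on $\tau$. By (A3) and \eqref{odep}, $|p_j^+|\le(1-4bh)|p_j|$ for some $b>0$. Therefore
\begin{equation}
 |y'|\le(1-4bh)|y|+Ce(\sigma). \label{step}
\end{equation}
During each step, $\xi_i-\xi_j$ moves in a fixed direction at a speed of order $1/\eta$. Between steps it is readjusted by $O(1)$, so it passes each value at most twice. Hence the integrals in \eqref{err}, summed over \emph{all} steps, are $O(\eta)$. If $|y_0|\le r_1/2$, induction shows that all iterates exist and
\begin{equation}
 |y_m|\le|y_0|+C\eta,\qquad\limsup_{m\to\infty}|y_m|\le C\eta^{10}. \label{coarse}
\end{equation}
In particular, the orbit eventually stays in the tube $|y|\le\eta^6$.

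Next we estimate the derivatives of the map in this tube. Suppose that $n=1$, or that the waves are receding and so far apart that $e\le2\eta^{12}$. The function $\sigma\mapsto\Phi(w_\sigma)-w_{\sigma^+}$ is then $O(\eta^{12})$ and has bounded second derivatives, so its first derivatives are $O(\eta^6)$. Write
\[
 \alpha'=\alpha+\Delta+H_1(\alpha,y),\qquad y'=H_2(\alpha,y),
\]
where $\Delta$ is the constant increment given by \eqref{odep} at $p=0$. The second derivatives of $H_1,H_2$ are bounded, so in the tube
\begin{equation}
 \|\partial_\alpha H_1\|+\|\partial_\alpha H_2\|\le C\eta^6,\qquad
 \|\partial_yH_1\|\le C,\qquad\|\partial_yH_2\|\le1-3bh. \label{cone}
\end{equation}

To prove (a) and (b), take $n=1$ and apply Hadamard's graph transform (cf.~\cite{BLZ}). The tube is mapped into itself. A graph $y=y_*(\alpha)$ in it, with Lipschitz constant $\eta^3$, is mapped bijectively onto a graph with Lipschitz constant at most
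\[
 \frac{(1-3b\eta^2)\eta^3+C\eta^6}{1-C\eta^3}\le\eta^3 .
\]
The vertical distance $|y-y_*(\alpha)|$ from a point to the graph is multiplied by at most $1-3bh+C\eta^3\le1-2bh$. So there is a unique invariant graph $\cE$ of this kind, and $|y|=O(\eta^{10})$ on it. It attracts the orbits in \eqref{coarse} at the rate $(1-2bh)^m$, where $m=ht/\tau$.

By \eqref{step} and the same contraction, every two-sided orbit of $\Phi$ in $|y|\le r_1$ lies on $\cE$. Translations, and the flow for $0\le T\le\tau$, commute with $\Phi$ and take $\cE$ into $|y|\le r_1$. They therefore take $\cE$ into itself. It follows that two points of $\cE$ are translates of each other exactly when they have the same $\vartheta=\varphi+\tilde k\xi/\eta$ modulo $2\pi$.

Along a solution in $\cE$, the coordinates $\xi$ and $\vartheta$ are continuous. For $0\le T\le\tau$ they follow \eqref{ode}, with $k=\tilde k$, to within $O(\eta^{10})$. By (A1), $\vartheta$ first changes by $\pm2\pi$ at a time $t_0=2\pi/|\tilde k\omega'(\tilde k)-\omega(\tilde k)|+O(h)$. At that time the profile is a translate of the initial one by a distance $ct_0$, where $c=\omega'(\tilde k)+O(\eta^9)$. The solution is thus periodic in the moving frame. It is not constant there, and its translates fill $\cE$, because $\vartheta$ takes all values. Start it at $\xi=\vartheta=0$ and put $\tilde\omega=\tilde kc\mp2\pi/t_0$. Then \eqref{shape} holds for $0\le t\le t_0$, and so for all $t$. This proves (a) and (b).

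For (c), global existence and the uniform bound follow from \eqref{coarse}. The set $\Sigma=\cE_1+\dots+\cE_n$ consists of the functions $w_{(\alpha,0)}$ plus corrections of size $O(\eta^{10})$ and Lipschitz constant $O(\eta^3)$ in $\alpha$. In the $n$-wave coordinates it is therefore a graph with the same bounds. For $f_1,f_2\in\cA$ we have $\|f_1f_2(\cdot-L)\|\to0$ as $|L|\to\infty$, since compactly supported functions are dense in $\cA$. Each $\cE_j$ is compact modulo translations. So, by Gronwall's inequality,
\[
 \Big\|\Phi\Big(\sum w_j\Big)-\sum\Phi(w_j)\Big\|\to0
\]
uniformly in $w_j\in\cE_j$, as the separations during the step tend to infinity. Together with \eqref{cone}, this shows that the vertical distance $\ell_m$ from the $m$th iterate to $\Sigma$ satisfies
\[
 \ell_{m+1}\le(1-2bh)\ell_m+o(1)\qquad\text{as }m\to\infty .
\]
Hence $\ell_m\to0$, and Gronwall's inequality covers the intermediate times. Over any fixed number of late steps, the solution is then arbitrarily close to a sum of exact waves. The centres of these deviate from uniform motion by a bounded amount, which gives $x_j(t)/t\to c_j$.

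Part (d) is (c) applied to even data. These give even solutions, and the wave with $c_1<0$ leaves the half-line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ex}]
For the kinetics \eqref{FG}, with $\rho=|A|^2$ and $P=s^2\rho$, averaging gives
\[
 \Gamma=i\gamma\rho+\delta\Lambda(k,\rho),\qquad\gamma=\tfrac38s^4,\qquad
 \Lambda=\Lambda_0(P)+P^MZ(s^{-4}),\qquad\Lambda_0(P)=-1+5P-\tfrac{35}8P^2 .
\]
With $\langle A,B\rangle=\re\int\bar AB\,dY$, every decaying $A$ satisfies
\begin{equation}
 \langle A,\cF(A)\rangle=\delta\int\Lambda|A|^2,\qquad
 \langle DA,\cF(A)\rangle=\delta\int\Lambda\im(\bar AA'). \label{bal}
\end{equation}
At $\delta=0$ the equation $\cF=0$ has the NLS solitons $Q_\Omega=\sqrt{\rho_0}\sech(KY)$, with $\Omega=dK^2=\gamma\rho_0/2$. Put $S=\sech^2(KY)$ and $[\,\cdot\,]=K\int\cdot\;dY$. Then $[S^m]=2,\frac43,\frac{16}{15},\frac{32}{35}$ for $m=1,2,3,4$, and so
\begin{equation}
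 [\Lambda_0(P_0S)S]=-\tfrac23(P_0-1)(7P_0-3),\qquad
 [\Lambda_0(S)S^2]=0,\qquad[\Lambda_0'(S)S^2(1-S)]=0. \label{mom}
\end{equation}

We first construct the envelope. Let $\cL^0$ be the linearization at $Q_\Omega$ for $\delta=0$. Its generalized kernel is spanned by two Jordan chains: the even one $iQ_\Omega$, $\partial_\Omega Q_\Omega$ and the odd one $Q_\Omega'$, $iYQ_\Omega$~\cite{Wein}. On even functions its range is the orthogonal complement of $Q_\Omega$. The implicit function theorem, in a space with a small exponential weight, gives an even $Q=Q_\Omega+O(\delta)$ for which $\cF(Q)$ is a real multiple of $Q_\Omega$. By \eqref{bal}, this multiple vanishes if $\int\Lambda|Q|^2=0$. By \eqref{mom}, at $\delta=0$ and $k$ near $k_j$ this condition has the simple root
\begin{equation}
 P_0=s^2\rho_0=1+O\big((k-k_j)^2\big),\qquad\text{with}\quad\partial_\Omega\!\int\Lambda Q_\Omega^2<0. \label{root}
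\end{equation}
So $Q$ and $\Omega$ exist and are smooth in $(k,\delta)$ up to $\delta=0$. They have the stated limit.

Next we verify (A2). For small $\delta$, the spectrum of $\cL$ in a fixed small disc about zero has total multiplicity two in each parity. The odd part is exhausted by $Q'$ and $iYQ$. The even part is spanned by $iQ$ and a function $E=\partial_\Omega Q_\Omega+O(\delta)$, with $\cL E=\lambda E$ modulo $iQ$. Differentiating the first identity in \eqref{bal} in the direction $E$ gives
\[
 \lambda\langle Q,E\rangle=\delta\,\partial_\Omega\!\int\Lambda Q_\Omega^2+O(\delta^2).
\]
Since $\int Q_\Omega^2$ increases with $\Omega$, we get $\lambda<0$ from \eqref{root}.

To exclude other eigenvalues with $\re\lambda\ge0$, we use an Evans function argument of the kind developed in~\cite{KS}. The operator $\cL+\delta$ differs from $\cL^0$ by an exponentially localized potential of size $O(\delta)$. Rescale $Y$ so that $K=1$, and put
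\[
 \tilde\lambda=(\lambda+\delta)/\Omega,\qquad m_\pm=(1\mp i\tilde\lambda)^{1/2},\qquad\re m_\pm>0 .
\]
The eigenvalue problem for the perturbation $A_+$ and its formal conjugate $A_-$ is
\[
 A_\pm''-m_\pm^2A_\pm+2S(2A_\pm+A_\mp)=0,
\]
up to that potential. The Green's functions of $\partial_Y^2-m_\pm^2$ are bounded by $1/|2m_\pm|$. Thus $\max|A_\pm|\le C|\tilde\lambda|^{-1/2}\max|A_\pm|$ for large $|\tilde\lambda|$, and eigenvalues lie in a bounded set independent of $\delta$.

Without the extra potential, the solutions decaying at $-\infty$ are~\cite{Kaup}
\[
 e^{m_+Y}\big((m_+-\tanh Y)^2,\,-S\big),\qquad e^{m_-Y}\big(-S,\,(m_--\tanh Y)^2\big).
\]
At $Y=0$, the determinant of their values is $\tilde\lambda^2$ and that of their derivatives is $m_+m_-\tilde\lambda^2$. An odd eigenfunction requires the first determinant to vanish, and an even one the second. The extra potential changes both by $O(\delta)$, uniformly on bounded subsets of $\re\tilde\lambda\ge0$. Indeed, both are components of the exterior product of the two solutions of the first-order system. Since $m_++m_-$ has the largest real part among the exponents of the exterior square, this product, multiplied by $e^{-(m_++m_-)Y}$, solves a Volterra equation on $(-\infty,0]$ with a polynomially bounded kernel and an exponentially decaying potential.

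An eigenvalue must therefore have $\tilde\lambda=O(\sqrt\delta)$ or $m_+m_-=O(\delta)$. The first case was treated above. The second gives $\tilde\lambda=\pm i+O(\delta^2)$, which contradicts $\re\tilde\lambda\ge\delta/\Omega$. This proves (A2).

For (A3) we need $\Gamma_1$. For real positive $Q$, and with $\beta=\eta s'Q'/(sQ)$, the wave $w=Qe^{i\theta}$ has
\[
 u=sQ\cos(\theta-\beta),\qquad v=-s^{-1}Q\sin(\theta+\beta)
\]
to first order in $\eta$. Using $(2l+1)C_{l-1,m+1}=(2m+1)C_{lm}$, we find that the coefficient of $e^{i\theta}$ in $u^{2l+1}v^{2m}$ is
\[
 C_{lm}\,s^{2l-2m+1}Q^{2l+2m+1}\big(1-(4m+1)i\beta\big).
\]
The outer multipliers $s^{\mp1}$ in $N$ contribute the factors $s^{\mp1}(1\pm(2l+2m+1)i\beta)$. Summing over the monomials gives
\begin{equation}
 \Gamma_1(k,Q)=\gamma'Q^2Q'+i\delta\Lambda_kQ', \label{G1}
\end{equation}
where $\Lambda_k$ is the derivative at fixed $\rho$.

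Normalize $A_1$ by $\langle Q',A_1\rangle=0$. Then \eqref{mu} is an invertible linear system for $(\mu,A_1)$, also at $\delta=0$, so its solution is smooth in $(k,\delta)$. Take the inner product of \eqref{mu} with $DQ$. We have $\langle DQ,iYQ\rangle=\frac12\int|Q|^2$ and $\langle DQ,Q'''\rangle=0$. The contribution of $G$ vanishes exactly: with $s=s(k+\eta D)$, it comes from $\frac{3i}8s(|sQ|^2sQ)$, which is orthogonal to $DQ$ for every $\eta$ and every complex $Q$. The term $\langle DQ,\cL A_1\rangle$ is found by differentiating the second identity in \eqref{bal}. Writing $\im A_1=Q\psi$ at $\delta=0$, we obtain
\begin{equation}
 \frac\mu2\int Q^2=\delta\int\big(\Lambda Q^2\psi'-\Lambda_kQ'^2\big)+O(\delta^2), \label{drift}
\end{equation}
with the integrals evaluated at $\delta=0$.

At $\delta=0$, the real part of \eqref{mu} is $d\,(Q^2\psi')'=\frac13d'QQ'''+\gamma'Q^3Q'$. Integrate it, using $dQ''=\Omega Q-\gamma Q^3$ and $dQ'^2=\Omega Q^2-\frac12\gamma Q^4$. This gives $\psi'=\mathrm{const}+\frac14(\gamma/d)'Q^2$. The constant drops out of \eqref{drift}, because $\int\Lambda Q^2=0$. We arrive at the selection law
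\begin{equation}
 \frac{\mu(k)}\delta=K^2\Big\{\frac12\Big(\ln\frac\gamma d\Big)'[\Lambda S^2]-[\Lambda_kS(1-S)]\Big\}+O(\delta), \label{law}
\end{equation}
whose remainder is $O(\delta)$ in $C^1$ with respect to $k$. Now $\partial_k\Lambda_0(P)=2(s'/s)P\Lambda_0'(P)$ and $Z(s^{-4})=O((k-k_j)^2)$. So by \eqref{mom} and \eqref{root}, the expression in braces equals
\[
 -[S^{M+1}(1-S)]\;Z''(\zeta_j)\,\big((s^{-4})'(k_j)\big)^2\,(k-k_j)+O\big((k-k_j)^2\big).
\]
Its slope at $k_j$ is negative, since $s^{-4}$ has a positive derivative for $k>0$. Hence $\mu$ has a zero at $k_j+O(\delta)$ with $\mu'<0$. This is (A3), and (A1) persists there because it is an open condition for $k\ne0$.

It remains to consider the local kinetics, which is \eqref{w} for spatially constant $w$. Over a time $t=2\pi/\omega(0)$, the quantity $\ln\rho$ changes by $4\pi h\delta\Lambda(0,\rho)/\omega(0)+O(h^2)$, uniformly for bounded $\rho>0$. We have $\Lambda_0\le-3/128$ for $P\le1/4$, and $\Lambda_0\le3/7$ for all $P$. If $Z(\eps/\kappa)\le-4^M$, it follows that $\Lambda(0,\rho)\le-3/128$ for all $\rho$. Thus $\rho\to0$ when $h$ is small.
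\end{proof}

The choice of the amplitude in \eqref{root} is the familiar balance of gain and loss for a perturbed NLS soliton~\cite{FT}, and the spectral stability of such pulses in Ginzburg-Landau equations was studied by Kapitula and Sandstede~\cite{KS}. The closest rigorous results known to us are those of Schneider and Uecker~\cite{Sch,SU}, who constructed stable modulating pulses in dissipative optical models. There the envelope equation is diffusive, so linear damping already singles out the carrier. In (\ref{RXD},\ref{kin}) all linear waves decay at the same rate, and the selection is nonlinear. The wavelets trace ellipses in the $(u,v)$ plane with aspect ratio $s(k)^2$, and through this ratio a purely local kinetics distinguishes one wavenumber from another. The resulting relaxation is slow, with a rate of order $h^2$, which is why Lemma~\ref{app} is carried to high order.

Collisions invite a different comparison. Babin and Figotin~\cite{BF} proved, in the norm used here, that wave packets with different group velocities are approximately superposed over finite intervals of the slow time. We have borrowed this setting; part (c) of Theorem~\ref{main} adds exact recovery as $t\to\infty$. In reaction-diffusion systems, very slow pulses near a drift bifurcation can rebound without overlapping~\cite{EMN}, whereas ours overlap fully. Modulated pulses near a finite-wavenumber Hopf bifurcation have recently been studied by numerical continuation and amplitude equations~\cite{KMUY}. The exact solutions known for cross-diffusion systems~\cite{ZTH,AB} are waves of fixed shape.

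In~\cite{BT11}, attempts to continue the EQS to an NLS soliton failed, and this was tentatively attributed to the counterclockwise rotation of the FHN and LE kinetics. Theorem~\ref{ex} shows that the sense of rotation is not an obstacle by itself. The kinetics (\ref{kin},\ref{FG}) also rotates counterclockwise, yet the envelope is close to an NLS soliton, because the rotation slows down as the amplitude grows.

In summary, system \eqref{RXD} has exact envelope quasi-solitons with a selected amplitude and speed, which are stable, penetrate each other and reflect from a boundary. Any finite number of species can coexist in one medium. The results are asymptotic, and we have not estimated how small $h$ and $\delta$ must be. The FHN and LE waves of~\cite{BT11} remain without a proof. The FHN cubic gives $\re\Gamma<0$ at all amplitudes, so it fails (A2), and a theory of those waves will presumably have to include their slow non-oscillating component~\cite{TB14}.

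\end{document}
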